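\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Cheeger constant of random hyperbolic surfaces exceeds $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Weil--Petersson random hyperbolic surface of genus $g$ has Cheeger constant at least $0.2515$ with probability tending to $1$ as $g\to\infty$. This is beyond the reach of any lower bound in terms of the spectral gap: there are surfaces whose gap tends to the optimal value $1/4$ and whose Cheeger constant stays below $0.2512$. In large genus, maximizing the Cheeger constant and maximizing the spectral gap are therefore different problems.
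\end{abstract}

\section{Introduction}

The Cheeger constant of a closed hyperbolic surface $X$ is
\[ h(X)=\inf\Big\{\frac{\ell(\partial\Omega)}{\area(\Omega)} : \Omega\subset X \text{ smooth},\ 0<\area(\Omega)\le\tfrac12\area(X)\Big\}. \]
Like the diameter and the first eigenvalue $\lambda_1$, it quantifies how well connected $X$ is. Budzinski, Curien and Petri \cite{BCP} single out the three corresponding extremal problems on the moduli space $\cM_g$:
\[ D(g)=\min_{X\in\cM_g}\mathrm{diam}(X),\qquad H(g)=\sup_{X\in\cM_g}h(X),\qquad \Lambda(g)=\sup_{X\in\cM_g}\lambda_1(X). \]
Two of them are now solved to first order. We have $D(g)\sim\log g$ by \cite{BCPmin}, and $\Lambda(g)\to\frac14$ by work of Huber \cite{Hub}, Hide and Magee \cite{HM}, and Anantharaman and Monk \cite{AM}. These two problems do not have the same solutions, since random Bely\u{\i} surfaces have an asymptotically optimal gap \cite{SWgap} and twice the optimal diameter \cite{BCP}.

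Much less is known about the third. The bounds in the literature are
\[ 0.205\le\limsup_{g\to\infty}H(g)\le\frac2\pi . \]
The upper bound is proved in \cite{BCPcheeger}; see also \cite{SWcheeger} for random Bely\u{\i} surfaces. The lower bound is a by-product of the spectral problem: it comes from inserting $\lambda_1\to\frac14$ into Benson's refinement \cite{Ben} of Buser's inequality. Mirzakhani's direct estimate for random surfaces \cite{Mir13} is smaller. This leaves open the possibility that a surface with an optimal gap automatically has an optimal Cheeger constant.

\paragraph{The Weil--Petersson model.}
Let $X_g$ be sampled from the normalized Weil--Petersson measure on $\cM_g$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $h_0=0.2515$. Then
\[ \PP\big(h(X_g)\ge h_0\big)\xrightarrow[g\to\infty]{}1 . \]
In particular, $H(g)\ge h_0>\frac14$ for all large $g$.
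\end{theorem}

This bound is large enough to separate the isoperimetric problem from the spectral one.

\begin{corollary}\label{cor:distinct}
There are $c>0$ and closed hyperbolic surfaces $Y_k$, of genus $g_k\to\infty$, such that
\[ \Lambda(g_k)-\lambda_1(Y_k)\to0\qquad\text{but}\qquad H(g_k)-h(Y_k)\ge c . \]
\end{corollary}

These surfaces satisfy $\lambda_1(Y_k)\to\frac14$ and $h(Y_k)<0.2512$. So no improvement of Buser's inequality could yield Theorem \ref{thm:main}. On the other hand, we do not determine the asymptotics of $H(g)$, and we do not expect $h_0$ to be sharp.

\paragraph{A word on the proof.}
The expected number of geodesic bisections of $X_g$ of length at most $L$ is bounded by roughly $4^{-g}e^{L}$. Taken alone, this cannot give more than $(\log2)/\pi\approx0.22$. We count instead only the cuts that are locally optimal. For random regular graphs, this way of improving Bollob\'as' bound \cite{Bol} goes back to Kostochka and Melnikov \cite{KM}.

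On a surface, local optimality means that two strands of the cut never come close, since they could otherwise be reconnected at a profit. Each side of the cut is thus a bordered surface with no short orthogeodesic. The heart of the paper is a large deviation bound for the volume of such surfaces, when their boundary length is proportional to their area (Proposition \ref{prop:rare}).

We prove it by running a peeling exploration backwards. To a surface with no short orthogeodesic we glue a linear number of pairs of pants, each of which creates an orthogeodesic shorter than all the previous ones. The initial surface can be recovered from the final one, by always cutting along the shortest orthogeodesic. Hence the set we started from must have been exponentially small. A second round of gluings, in which the McShane--Mirzakhani identity replaces injectivity, gives a further exponential factor. This second factor reflects the fact that long geodesics are rarely simple. Related volume estimates appear in \cite{SSS,WX,Wang}.

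\paragraph{A conjecture on optimality.}
For random Bely\u{\i} surfaces, the possibility of being optimal for the Cheeger problem is raised in \cite{BCP}. We expect this to be the case in the Weil--Petersson model.

\begin{conjecture}
We have $H(g)-h(X_g)\to0$ in probability as $g\to\infty$.
\end{conjecture}

\paragraph{Robustness.}
The geometric reduction in Section \ref{sec:lower} applies to any family of expanding surfaces with few short geodesics. The volume estimates use that the Weil--Petersson measure factorizes when a pair of pants is glued, and we do not know how to adapt them to random Bely\u{\i} surfaces.

\section{Geometric preliminaries}

A \emph{bordered surface} is a compact oriented hyperbolic surface $A$ with geodesic boundary. It may be disconnected, but has no closed component. We write $m(A)=-\chi(A)=\area(A)/2\pi$, we write $\ell(A)$ for the length of $\partial A$, and $n(A)$ for the number of its boundary components. A \emph{cut} of a closed surface $X$ is a bordered surface embedded in $X$, boundary included. Throughout, $G=g-1$, so that $\area(X_g)=4\pi G$. We use \cite{Bus} as a reference for hyperbolic trigonometry.

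\subsection{Weil--Petersson random surfaces}\label{sec:WP}

Let $V_{g,n}(L_1,\dots,L_n)$ be the Weil--Petersson volume of the moduli space of connected surfaces of genus $g$ with labelled boundary components of lengths $L_i$. All volumes are orbifold volumes. Put
\[ w(x)=2\sinh(x/2),\qquad W_m=(4\pi^2)^m\,m!\,m^{-3/2}. \]
We use the following known facts.

\begin{enumerate}
\item \emph{Integration} \cite{Mir07}. Consider pairs made of a surface and a geodesic multicurve in it. Their measure is the product of the measure of the surface cut along the multicurve and of the Lebesgue measures of the lengths $x_i$ and of the twists in $[0,x_i)$.
\item \emph{Volumes.} The function $V_{g,n}(L)$ is a polynomial of degree $6g-6+2n$ with nonnegative coefficients \cite{Mir07}. For a universal constant $C$,
\begin{equation}\label{eq:vol}
V_{g,n}(L)\le C\,W_{2g-2+n}\prod_{i=1}^n\frac{w(L_i)}{L_i},\qquad V_{g,0}\ge W_{2G}/C .
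\end{equation}
This combines $V_{g,n}(L)\le V_{g,n}(0)\prod w(L_i)/L_i$ and $V_{g-1,n+4}(0)\le V_{g,n+2}(0)$, see \cite{Mir13,MP}, with the asymptotics of $V_{g,n}(0)$ for $n\le3$ in \cite{MZ}.
\item \emph{Rough geometry.} With high probability $h(X_g)\ge0.09$. The probability that the systole is below $\delta$ is $O(\delta^2)$, uniformly in $g$ \cite{Mir13}. For each fixed $R$, the number of simple closed geodesics of length at most $R$ is tight \cite{MP}.
\end{enumerate}

\subsection{Cutting along orthogeodesics}

An \emph{orthogeodesic} of a bordered surface $A$ is a geodesic segment meeting $\partial A$ perpendicularly at both ends. If its length is $t$, we call
\[ v=-4\log\sinh(t/2) \]
its \emph{gain}. Short orthogeodesics have large gains. We write $v(A)$ for the gain of a shortest orthogeodesic of $A$. Such an orthogeodesic is simple, and the collar of width $t/2$ around $\partial A$ is embedded. So $\ell(A)\sinh(t/2)\le2\pi m(A)$, that is,
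\begin{equation}\label{eq:collar}
v(A)\ge-4\log\big(2\pi m(A)/\ell(A)\big).
\end{equation}

A simple orthogeodesic $\beta$, together with the boundary components it touches, fills a pair of pants $P\subset A$. We write $A|\beta$ for the closure of $A\setminus P$. Then $m(A|\beta)=m(A)-1$, and if $A$ is a cut of $X$ then so is $A|\beta$. Let $v$ be the gain of $\beta$. There are two cases.
\begin{itemize}
\item If $\beta$ joins two components of lengths $x$ and $y$, then the third boundary length $p$ of $P$ satisfies
\begin{equation}\label{eq:split}
\cosh\frac p2+\cosh\frac{x-y}2=2e^{-v/2}\sinh\frac x2\,\sinh\frac y2 .
\end{equation}
\item If $\beta$ has both ends on one component, and divides it into arcs of lengths $x_1$ and $x_2$, then the other boundary lengths $p,q$ of $P$ satisfy
\begin{equation}\label{eq:join}
\cosh\frac p2=e^{-v/4}\sinh\frac{x_1}2,\qquad\cosh\frac q2=e^{-v/4}\sinh\frac{x_2}2 .
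\end{equation}
\end{itemize}

\begin{lemma}\label{lem:gain}
If $\beta$ is a simple orthogeodesic of gain $v$, then $\ell(A|\beta)\le\ell(A)-v$.
\end{lemma}

\begin{proof}
Since $\sinh u\le e^u/2\le\cosh u$, equation \eqref{eq:split} gives $p\le x+y-v$, and \eqref{eq:join} gives $p+q\le x_1+x_2-v$.
\end{proof}

\subsection{From geodesic cuts to the Cheeger constant}

Define $\psi:[0,2]\to\mathbb R_+$ by $\psi(2-a)=\psi(a)$ and, for $a\le1$,
\[
\psi(a)^2=\max_{0\le b\le1}\big(h_0^2b^2-(b-a)^2\big)=
\begin{cases}h_0^2a^2/(1-h_0^2)&\text{if }a\le1-h_0^2,\\ h_0^2-(1-a)^2&\text{if }1-h_0^2\le a\le1.\end{cases}
\]
Its derivative is Lipschitz, and $|\psi'|<0.26$. The \emph{excess} of a cut $A$ of $X\in\cM_g$ is
\[ \Phi(A)=\ell(A)-2\pi G\,\psi\big(m(A)/G\big). \]
A cut and its complement have the same excess. The next lemma refines Mirzakhani's reduction to geodesic cuts \cite{Mir13} by keeping track of the constraint on the area.

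\begin{lemma}\label{lem:profile}
If every cut of $X$ has nonnegative excess, then $h(X)\ge h_0$.
\end{lemma}

\begin{proof}
Let $\Omega$ have area $2\pi Gb$, with $b\le1$, and oriented boundary curves $c_i$. Let $\gamma_i$ be the closed geodesic, or a point, homotopic to $c_i$, and let $\sigma_i$ be the signed area swept by the homotopy. Then
\[ \ell(c_i)^2\ge\ell(\gamma_i)^2+\sigma_i^2 . \]
If $c_i$ is contractible, this follows from the isoperimetric inequality in $\mathbb H^2$. Otherwise, lift $c_i$ to the annular cover associated with $\gamma_i$. In Fermi coordinates $(s,t)$,
\[ \ell(c_i)\ge\int\cosh t\,|\mathrm ds|\ge\Big\|\int(1,\sinh t)\dd s\Big\|=\sqrt{\ell(\gamma_i)^2+\sigma_i^2}. \]

By adding or removing discs and annuli, delete from $\partial\Omega$ the contractible curves and the pairs of isotopic curves. Then straighten the remaining ones. We obtain a cut $A$, or else $\emptyset$ or $X$, with $\ell(A)\le\sum\ell(\gamma_i)$ and $|\area(\Omega)-\area(A)|=|\sum\sigma_i|$. With $a=m(A)/G$, Minkowski's inequality gives
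\[ \Big(\frac{\ell(\partial\Omega)}{2\pi G}\Big)^2\ge\psi(a)^2+(b-a)^2\ge h_0^2b^2 . \]
For $a\le1$ the last step is the definition of $\psi$. For $a>1$, use also $|b-a|\ge|b-(2-a)|$.
\end{proof}

\section{Proof of the theorem given volume estimates}

We state three estimates, whose proofs are postponed to Section \ref{sec:volumes}, and deduce Theorem \ref{thm:main} and Corollary \ref{cor:distinct} from them.

\subsection{Volume estimates}

The first estimate disposes of small cuts. It follows Mirzakhani's argument in \cite{Mir13}.

\begin{proposition}\label{prop:small}
With high probability, every cut $A$ of $X_g$ with $m(A)\le G/10$ satisfies $\ell(A)\ge2m(A)$.
\end{proposition}

To state the other two, let $\mathrm{vol}_{L}$ be the Weil--Petersson measure on bordered surfaces of all topological types, connected or not, with labelled boundary components of lengths $L=(L_1,\dots,L_n)$. Forgetting the labels, we define two measures on bordered surfaces:
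\[
\nu=\sum_{n\ge1}\frac1{n!}\int_{\mathbb R_+^n}\mathrm{vol}_L\ \prod_{i=1}^nw(L_i)\dd L_i,
\qquad
\mathrm d\mu(A)=\frac{e^{-\ell(A)}}{(4\pi^2)^{m(A)}\,m(A)!}\dd\nu(A).
\]
Let $0<a<2$, $r>0$ and $v\in\mathbb R$. A sequence $(\cA_g)$ of measurable sets of bordered surfaces has \emph{type $(a,r,v)$} if, uniformly in $A\in\cA_g$,
\[ \frac{m(A)}G\to a,\qquad\frac{\ell(A)}{2\pi G}\to r,\qquad\frac{n(A)}G\to0,\qquad v(A)\le v+o(1). \]
Finally, put $E(a)=-a\log\frac a2-(2-a)\log\frac{2-a}2$.

\begin{proposition}\label{prop:three}
Let $(\cA_g)$ and $(\cB_g)$ have types $(a,r,v)$ and $(2-a,r,v')$. The expected number of pairs of disjoint cuts $(A,B)\in\cA_g\times\cB_g$ of $X_g$ such that $X_g\setminus(A\cup B)$ is connected is at most
\[ \exp\big(G(2\pi r-E(a)+o(1))\big)\,\mu(\cA_g)\,\mu(\cB_g). \]
\end{proposition}

The main estimate involves two parameters, which we fix to be $\kappa=0.064$ and $\kappa'=0.034$. For $0\le\tau\le1$, let
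\[ r_v(\tau)=r+\frac\kappa{2\pi}\int_0^\tau\big(v-2\log(1-u)\big)\dd u, \]
and define
\begin{multline}\label{eq:I}
I(a,r,v)=\kappa\Big(1-\frac v2-\log\kappa\Big)+2\kappa\int_0^1\log r_v(\tau)\dd\tau\\
+\kappa'\Big(1+\log\frac{r_v(1)^2}{2\kappa'}\Big)-(\kappa+\kappa')\log\Big(a+\frac{\kappa+\kappa'}2\Big).
\end{multline}

\begin{proposition}\label{prop:rare}
If $(\cA_g)$ has type $(a,r,v)$, then $\mu(\cA_g)\le e^{o(G)}$. If moreover $r\ge0.2$ and $|v|\le2$, then
\[ \mu(\cA_g)\le\exp\big(-G\,I(a,r,v)+o(G)\big). \]
\end{proposition}

\subsection{Lower bound on the Cheeger constant}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\delta>0$, and let $R'_g\to\infty$ slowly enough. Outside an event of probability $O(\delta^2)+o(1)$, the following hold: $h(X_g)\ge0.09$, the systole is at least $\delta$, at most $\sqrt g$ simple closed geodesics are shorter than $R'_g$, and the conclusion of Proposition \ref{prop:small} is true. We work under these assumptions. Constants and error terms may depend on $\delta$, but they are deterministic.

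Suppose that $h(X_g)<h_0$. By Lemma \ref{lem:profile}, some cut has negative excess. There are finitely many such cuts, so we can choose $A_0$ minimizing $\Phi$. Replacing it by its complement if needed, write
\[ m(A_0)=aG,\qquad\ell(A_0)=2\pi Gr,\qquad a\le1 . \]
Since $2\pi\psi(a)<2a$, Proposition \ref{prop:small} gives $a\ge0.1$. Hence $0.009\le r\le\psi(a)$. We put $s=2\pi\psi'(a)\in[0,2]$.

\medskip\noindent\textbf{Step 1: reduction to one curve.}
We have $n(A_0)\le\sqrt g+\ell(A_0)/R'_g=o(g)$. By the bounds on the Cheeger constant and the systole, a ball of radius $t\ge1$ has area at least $\min(2\pi G,\,ce^{0.09t})$. So among any $j\ge2$ disjoint simple closed geodesics, two are at distance at most $C\log(Cg/j)$.

If the current cut has $j\ge2$ boundary curves, take a shortest segment between two distinct ones. It is a simple orthogeodesic of one of the two sides. Cut that side along it, and give the pair of pants to the other side. This lowers $j$ and changes $m$ by one. By Lemma \ref{lem:gain}, it adds at most $2C\log(Cg/j)$ to the length. As $\sum_{j\le n(A_0)}\log(Cg/j)=o(g)$, we end with a single geodesic of length at most $\ell(A_0)+o(g)$. It separates $X_g$ into two cuts $A_1$ and $B_1$, with $m(A_1)=aG+o(g)$.

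\medskip\noindent\textbf{Step 2: removal of the short orthogeodesics.}
Cut $A_1$ once along a shortest orthogeodesic. The resulting cut $A_2$ is disjoint from $B_1$, and $\ell(A_2)\le\ell(A_1)+O(1)$ by \eqref{eq:collar}. So there is a sequence $e_g\to0$ such that $\Phi(A_2)$ and $\Phi(B_1)$ are at most $\Phi(A_0)+e_gG$, while $m(A_2)$ and $m(B_1)$ are within $e_gG$ of $aG$ and $(2-a)G$.

Let $\eta=e_g^{1/3}$. Starting from $A_2$, keep cutting along a shortest orthogeodesic as long as its gain exceeds $s+\eta$. During the first $e_g^{1/2}G$ steps, the quantity $2\pi\psi'(m/G)$ stays within $O(e_g^{1/2})\le\eta/2$ of $s$. By Lemma \ref{lem:gain}, each of these steps lowers $\Phi$ by at least $\eta/2$. Since $A_0$ is a minimizer, the process stops after at most $2e_g^{2/3}G$ steps. Call the result $A$. Do the same from $B_1$ with the threshold $-s+\eta$, and call the result $B$.

The excesses of $A$ and $B$ lie between $\Phi(A_0)$ and $\Phi(A_0)+e_gG$, so both have boundary length $2\pi Gr+o(g)$. The set $X_g\setminus(A\cup B)$ is made of the $o(g)$ pairs of pants removed in this step. It is connected, because each of them except the first is adjacent to an earlier one. In particular, $n(A)+n(B)=o(g)$.

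There are $O(g^2)$ possible values of $m(A_0)$ and $\lfloor\ell(A_0)\rfloor$. So it suffices to show that, for any choice of these values, a pair $(A,B)$ as above exists with exponentially small probability. Passing to a subsequence, we may assume that $(a,r)$ converges, and we keep the same notation for the limit. Then $A$ and $B$ belong to sets of types $(a,r,s)$ and $(2-a,r,-s)$, and we can apply Propositions \ref{prop:three} and \ref{prop:rare}.

\medskip\noindent\textbf{Step 3: the first moment.}

\smallskip\noindent\emph{Case 1: $a\le0.8$ or $r\le0.2$.}
It is enough to check that $2\pi r<E(a)$. The function $E$ is concave and increasing on $[0,1]$, with $E(0)=0$ and $E(0.8)>1.346$. If $a\le0.8$, then $2\pi r\le1.64\,a<1.68\,a\le E(a)$. If $a\ge0.8$ and $r\le0.2$, then $2\pi r<1.26<E(a)$.

\smallskip\noindent\emph{Case 2: $a\ge0.8$ and $r\ge0.2$.}
We must check that
\[ F=2\pi r-E(a)-I(a,r,s)-I(2-a,r,-s) \]
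is negative. We compare with the point $(a,r)=(1,h_0)$. Put $d=1-a\in[0,0.2]$. The definitions give
\[ E(a)\ge2\log2-1.1\,d^2,\qquad\psi(a)\le h_0-d^2,\qquad\psi'(a)\le4.2\,d . \]
In $I(a,r,s)+I(2-a,r,-s)$, the terms $\mp\kappa s/2$ cancel. The sum of the last terms of \eqref{eq:I} is smallest at $a=1$. Since $r_0(\tau)\ge0.2$, we also have
\[ r_s(\tau)\,r_{-s}(\tau)=r_0(\tau)^2-\big(\kappa\tau\psi'(a)\big)^2\ge r_0(\tau)^2\,(1-1.81\,d^2). \]
It follows that $I(a,r,s)+I(2-a,r,-s)\ge2I(1,r,0)-0.4\,d^2$.

Next, $\partial_rI(1,r,0)\le2(\kappa+\kappa')/r<1$ for $r\ge0.2$. So $r\mapsto2\pi r-2I(1,r,0)$ has derivative at least $4$. As $r\le h_0-d^2$, we obtain
\[ F\le2\big(\pi h_0-\log2-I(1,h_0,0)\big)-(4-1.1-0.4)\,d^2 . \]
It remains to evaluate $I(1,h_0,0)$. For $r=h_0$, the function $r_0(\tau)-h_0$ increases from $0$ to $\kappa/\pi$ and has mean $\kappa/4\pi$. Using $\log(1+y)\ge0.96\,y$ for $0\le y\le0.082$, we get
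\begin{align*}
I(1,h_0,0)&\ge\kappa\Big(1+\log\frac{h_0^2}\kappa\Big)+\frac{0.96\,\kappa^2}{2\pi h_0}+\kappa'\Big(1+\log\frac{(h_0+\kappa/\pi)^2}{2\kappa'}\Big)-0.098\log1.049\\
&\ge0.06324+0.00248+0.03683-0.00469=0.09786 .
\end{align*}
Since $\pi h_0-\log2<0.09697$, we have $F<0$.

This shows that $\limsup\PP(h(X_g)<h_0)=O(\delta^2)$, and we let $\delta\to0$.
\end{proof}

\subsection{Surfaces with an optimal gap and a smaller Cheeger constant}

\begin{proof}[Proof of Corollary \ref{cor:distinct}]
Let $Y$ be the double of the pair of pants whose three cuffs have length $l=0.526$. We will show that $\lambda_1(Y)\ge\frac14$. By \cite{MPvH}, every closed hyperbolic surface has connected covers $Y_k$, of degree tending to infinity, with no new eigenvalue below $\frac14-o(1)$. Then $\lambda_1(Y_k)\to\frac14$. The preimage of the cuffs bisects $Y_k$, so $h(Y_k)\le3l/2\pi<0.2512$, and Theorem \ref{thm:main} concludes.

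Let $T=\frac12\log80$. The odd solution of $(\cosh t\;\varphi')'=-\frac14\cosh t\;\varphi$ is
\[ \varphi(t)=\frac{u(t)}{\sqrt{\cosh t}},\qquad u(t)=\mathbf K\Big(\frac{1+\tanh t}2\Big)-\mathbf K\Big(\frac{1-\tanh t}2\Big), \]
where $\mathbf K(p)=\int_0^{\pi/2}(1-p\sin^2\theta)^{-1/2}\dd\theta$. One has $u(T)=2.0158\ldots$ and $u'(T)=0.9844\ldots$, so that $u'(T)/u(T)>0.4882>\frac{79}{162}=\frac12\tanh T$. Thus $\varphi'(T)>0$. Since $\varphi>0$ on $(0,\infty)$, the function $\cosh t\;\varphi'$ decreases, and so $\varphi'>0$ on $[0,T]$. By Sturm comparison,
\begin{equation}\label{eq:sturm}
\int_0^{T'}(f')^2\cosh t\dd t\ge\frac14\int_0^{T'}f^2\cosh t\dd t\qquad\text{if }T'\le T\text{ and }f(0)=0 .
\end{equation}

The surface $Y$ consists of four right-angled hexagons, permuted by the reflections in the cuffs and in the seams. These reflections commute, so it suffices to consider eigenfunctions that are even or odd under each of them. The points farthest from the cuffs are the centres of the hexagons. Their distance $t$ to the cuffs satisfies
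\[ \cosh^2t=\frac43+\frac1{3\sinh^2(l/4)}<20.5<\cosh^2T . \]
Every point is also within distance $1<T$ of the seams. If an eigenfunction is odd under one of the reflections, we apply \eqref{eq:sturm} along the segments perpendicular to the fixed curves, up to the cut locus. Its eigenvalue is then at least $\frac14$.

Otherwise it is a Neumann eigenfunction of a hexagon. The seams have length $b$ with $\cosh b=\cosh(l/2)/(\cosh(l/2)-1)<30$. The diameter $D$ of the hexagon therefore satisfies $\cosh D\le\cosh b\,\cosh^2(l/2)<33<\cosh2T$. By \cite{Kro,BQ}, the first nonzero Neumann eigenvalue of a convex hyperbolic domain of diameter at most $2T$ is at least that of the interval $[-T,T]$ with weight $\cosh t$. The latter is at least $\frac14$ by \eqref{eq:sturm}.
\end{proof}

\section{Proof of the volume estimates}\label{sec:volumes}

We will use twice that, for $L\ge1$,
\begin{equation}\label{eq:J}
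\sum_{n\ge0}\frac1{n!}\Big(\int_0^Le^{-x}\,\frac{w(x)^2}x\dd x\Big)^n\le e^{1+\log L}=eL .
\end{equation}

\subsection{Gluing a pair of pants}\label{sec:glue}

Let $A'$ be a bordered surface. A \emph{peeling rule} assigns to the simple orthogeodesics $\beta$ of $A'$ weights $\rho(A',\beta)\ge0$ whose sum is at most $1$. We use two rules.

The first rule $\rho_1$ is the indicator that $\beta$ is the unique shortest orthogeodesic of $A'$.

The second rule comes from Mirzakhani's generalization of McShane's identity \cite{Mir07}. Put
\[
\mathcal D(x,p,q)=2\log\frac{e^{x/2}+e^{(p+q)/2}}{e^{-x/2}+e^{(p+q)/2}},\qquad
\mathcal R(x,y,p)=x-\log\frac{\cosh\frac y2+\cosh\frac{x+p}2}{\cosh\frac y2+\cosh\frac{x-p}2}.
\]
The identity writes the length $x$ of a boundary component as a sum over the pairs of pants that contain it. A pair of pants contributes $\mathcal D(x,p,q)$ if its other curves $p,q$ are interior. It contributes $\mathcal R(x,y,p)$ if $y$ is a boundary component and $p$ is interior. Accordingly, we define $\ell(A')\rho_2(A',\beta)$ to be
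\begin{itemize}
\item $\mathcal R(x,y,p)+\mathcal R(y,x,p)$ in case \eqref{eq:split}, if $p$ is interior;
\item $\mathcal D(x_1+x_2,p,q)$ in case \eqref{eq:join}, if $p$ and $q$ are interior;
\item $0$ otherwise.
\end{itemize}
Summing the identity over the boundary components shows that $\rho_2$ is a peeling rule.

We now reverse the cutting operation. Fix constants $c,K>0$ and sequences $\varepsilon_g\to0$ and $R=R_g\to\infty$ with $R=o(g)$. A boundary component is \emph{long} if its length is at least $R$. A bordered surface $A$ is \emph{regular} if $\ell(A)\ge cg$ and the components that are not long have total length at most $\varepsilon_gg$. An \emph{extension of $A$ of gain $v$} is a pair $(A',\beta)$ such that
\begin{itemize}
\item $A'$ is obtained by gluing a pair of pants $P$ to $A$ along one or two long components;
\item the new boundary components are long;
\item $\beta\subset P$ is the simple orthogeodesic joining the two new components, or the only new component to itself, and its gain is $v$.
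\end{itemize}
In particular, $A'|\beta=A$.

\begin{lemma}\label{lem:glue}
The following hold uniformly over regular $A$ and $|v|\le K$, as $g\to\infty$.
\begin{enumerate}
\item[(i)] Every extension of gain $v$ satisfies $\ell(A')=\ell(A)+v+o(1)$.
\item[(ii)] If $v>v(A)$, then $\rho_1(A',\beta)=1$, and so $v(A')=v$.
\item[(iii)] We have $\rho_2(A',\beta)=(2+o(1))\log(1+e^{v/2})/\ell(A)$.
\item[(iv)] There are probability measures $\pi_{A,v}$ on the extensions of $A$ of gain $v$ such that, for every measurable $f\ge0$,
\[
\int\sum_\beta f(A',\beta)\dd\mu(A')\ge(1-o(1))\int_{\text{\rm regular}}\mathrm d\mu(A)\int_{-K}^K\frac{\ell(A)^2\,e^{-v/2}\dd v}{8\pi^2(m(A)+1)}\int f\dd\pi_{A,v}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $P$ is glued along one component of length $p$, and that the new components have lengths $x,y\ge R$. Then \eqref{eq:split} gives
\[ v=x+y-p+o(1),\qquad\partial v/\partial y=1+o(1). \]
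For every $x\in[R,\,p-R-K-1]$ and $|v|\le K$, it has a solution $y\ge R$. If $P$ is glued along two components of lengths $p,q\ge R$, then \eqref{eq:join} shows that the new length is $x=p+q+v+o(1)\ge R$, with $\partial x/\partial v=1+o(1)$.

(ii) Let $\alpha$ be a shortest orthogeodesic of $A'$. It is no longer than $\beta$, hence shorter than every orthogeodesic of $A$. If $\alpha$ met the interior of $A$, it would contain a geodesic segment of $A$ joining $\partial A$ to itself. Such a segment is at least as long as the orthogeodesic in its homotopy class, which is a contradiction. So $\alpha$ is a simple orthogeodesic of $P$ with ends on the new components.

If there is one new component, this forces $\alpha=\beta$. If there are two, the only other candidates join one of them, say $x$, to itself. Such an arc has length $t'$ with $\cosh(t'/2)=\sinh(y/2)\sinh\ell(\beta)$, which tends to infinity. So again $\alpha=\beta$.

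(iii) Inserting the estimates of (i) in the definitions gives $\mathcal D(x,p,q)=2\log(1+e^{v/2})+o(1)$ when there is one new component. When there are two, both $\mathcal R(x,y,p)$ and $\mathcal R(y,x,p)$ equal $\log(1+e^{v/2})+o(1)$.

(iv) We use the integration formula to compare the $\nu$-measure of the pairs $(A',\beta)$ with the $\nu$-measure of $A$. Gluing along a given component of length $p$ involves a twist in $[0,p)$ and an unordered pair of new lengths. It multiplies the measure by
\[ \frac p2\,\frac{w(x)w(y)}{w(p)}\dd x\dd y=(1+o(1))\,\frac p2\,e^{v/2}\dd x\dd v . \]
Gluing along a given unordered pair of components involves two twists and one new length. It multiplies the measure by
\[ pq\,\frac{w(x)}{w(p)w(q)}\dd x=(1+o(1))\,pq\,e^{v/2}\dd v . \]
Let $p_1,p_2,\dots$ be the lengths of the long components of $A$. The total factor is at least
\[ (1-o(1))\Big(\sum_i\frac{p_i(p_i-2R-K-1)}2+\sum_{i<j}p_ip_j\Big)e^{v/2}\dd v=(1-o(1))\,\frac{\ell(A)^2}2\,e^{v/2}\dd v, \]
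because $A$ is regular and $R=o(g)$. Passing from $\nu$ to $\mu$ multiplies this by $e^{-v+o(1)}/(4\pi^2(m(A)+1))$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}

\begin{proof}
Suppose that $\ell(A)<2m(A)$ and $m(A)\le G/10$. We may assume that $A$ is connected. Let $B_1,B_2,\dots$ be the closures of the components of its complement. Each $B_i$ has a connected complement, and $\sum\ell(B_i)=\ell(A)$. If some $B_i$ has $m(B_i)\ge m(A)$, select it. Otherwise select one with $\ell(B_i)<2m(B_i)$, which exists since $\sum m(B_i)\ge m(A)$. In both cases we have split $X_g$ into two connected pieces. If the smaller one has Euler characteristic $-m$, their common boundary has length at most $L_m=2\min(m,G/10)$.

By the integration formula, \eqref{eq:vol} and \eqref{eq:J}, the expected number of such splittings is at most
\[ C\sum_{m=1}^G\frac{W_mW_{2G-m}}{W_{2G}}\,L_me^{L_m}\le C'\sum_{m=1}^G\binom{2G}m^{-1}L_me^{L_m}. \]
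For $m\le\lceil G/10\rceil$ the summand is at most $2m\,(e^2m/2G)^m$, and for larger $m$ it decreases. As $e^2/20<1$, the sum tends to $0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:three}}

\begin{proof}
Up to a polynomial factor, we may assume that $m(A)=m_1$ and $m(B)=m_2$ are fixed. The closure of $X_g\setminus(A\cup B)$ is a connected bordered surface with boundary $\partial A\sqcup\partial B$. Its Euler characteristic is $-j$, where $j=2G-m_1-m_2=o(g)$. It has $n\le j+2$ boundary components, and $j$ and $n$ determine its genus $g'$.

Let $\theta=j/G$. The polynomial $V_{g',n}$ has nonnegative coefficients and degree at most $3j$, so $V_{g',n}(L)\le\theta^{-3j}V_{g',n}(\theta L)$. Using \eqref{eq:vol} and $w(\theta x)\le e^{-(1-\theta)x/2}w(x)$, we get
\[ V_{g',n}(L)\prod_iL_i\le C\,\theta^{-4j-2}\,W_j\prod_ie^{-(1-\theta)L_i/2}\,w(L_i). \]
Here $\theta^{-4j-2}=e^{o(g)}$. By the integration formula, the expected number of pairs is at most
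\begin{multline*}
e^{o(g)}\,\frac{W_j}{W_{2G}}\int_{\cA_g}e^{-(1-\theta)\ell/2}\dd\nu\int_{\cB_g}e^{-(1-\theta)\ell/2}\dd\nu\\
=e^{2\pi rG+o(g)}\,\frac{m_1!\,m_2!\,j!}{(2G)!}\,\mu(\cA_g)\,\mu(\cB_g).
\end{multline*}
The ratio of factorials is at most $\binom{2G}{m_1}^{-1}=e^{-GE(a)+o(g)}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rare}}

\begin{proof}
\textbf{The total mass.}
We first show that, for every fixed $C_1$,
\begin{equation}\label{eq:total}
\mu\big(m\le C_1g,\ \ell\le C_1g\big)\le e^{O(\sqrt g)} ,
\end{equation}
which gives the first assertion. By \eqref{eq:vol} and \eqref{eq:J}, the connected surfaces with a given $m$ and with $\ell\le C_1g$ have $\mu$-measure at most $Cg$. For a composition $m=m_1+\dots+m_k$ we have $\prod m_i!\le(m-k+1)!$, and there are $\binom{m-1}{k-1}$ such compositions. So all the surfaces with a given $m$ and with $\ell\le C_1g$ have $\mu$-measure at most
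\[ \sum_{k\ge1}\frac{(Cg)^k}{k!}\binom{m-1}{k-1}\frac{(m-k+1)!}{m!}\le\sum_{k\ge1}\frac{(Cg)^k}{k!\,(k-1)!}=e^{O(\sqrt g)} . \]
Summing over $m$ proves \eqref{eq:total}.

\medskip\noindent\textbf{The exploration.}
Now let $r\ge0.2$ and $|v|\le2$, so that $r_v\ge0.17$ on $[0,1]$. Since $n(A)=o(g)$ on $\cA_g$, we can let $R\to\infty$ so slowly that the surfaces in $\cA_g$ are regular. Extensions do not affect the components that are not long. So they preserve regularity as long as the boundary length stays of order $g$.

Fix a small $\eta>0$ and then a large $K$. Below, $o_*(g)$ denotes an error whose ratio to $g$ tends to $0$ when $g\to\infty$, then $K\to\infty$, then $\eta\to0$. Put $k=\lfloor\kappa G\rfloor$ and $k'=\lfloor(1-\eta)\kappa'G\rfloor$. Define $f_0=\mathbf 1_{\cA_g}$ and
\[
f_i(A')=\sum_\beta\rho(A',\beta)\,f_{i-1}(A'|\beta),\qquad
\rho=\begin{cases}\rho_1&\text{if }1\le i\le k,\\ \rho_2&\text{if }k<i\le k+k'.\end{cases}
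\]
Since $\rho_1$ and $\rho_2$ are peeling rules, $f_i\le1$ for all $i$. By \eqref{eq:total}, for a large constant $C_1$,
\begin{equation}\label{eq:upper}
\int f_{k+k'}\,\mathbf 1_{\{m\le C_1g,\ \ell\le C_1g\}}\dd\mu\le e^{o(g)} .
\end{equation}

We bound the same integral from below by applying Lemma \ref{lem:glue}(iv) $k+k'$ times. This gives an integral over $A_0\in\cA_g$, over gains $v_1,\dots,v_{k+k'}$, and over successive extensions $(A_i,\beta_i)$ with these gains. By Lemma \ref{lem:glue}(i), whatever the extensions are,
\[ \ell(A_i)=\ell_i+o(g),\qquad\text{where }\ell_i=2\pi Gr+v_1+\dots+v_i . \]
We keep only the sequences of gains in $[-K,K]$ for which all the $\ell_i$ lie between $2cg$ and $C_1g/2$, for a small $c=c(\eta)$, and for which
\[ v+\eta<v_1<v_2<\dots<v_k . \]
By Lemma \ref{lem:glue}(ii) and induction, $\rho_1(A_i,\beta_i)=1$ for $i\le k$. For $i>k$ we use Lemma \ref{lem:glue}(iii), together with
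\[ e^{-u/2}\log(1+e^{u/2})\ge\omega(u):=\frac1{1+e^{u/2}} . \]
Since $m(A_i)=aG+i+o(g)$, we deduce from \eqref{eq:upper} that
\begin{equation}\label{eq:key}
\frac{\mu(\cA_g)}{\prod_{i=1}^{k+k'}(a+i/G)}\int\prod_{i=1}^k\frac{\ell_{i-1}^2\,e^{-v_i/2}\dd v_i}{8\pi^2G}\prod_{i=k+1}^{k+k'}\frac{\ell_{i-1}\,\omega(v_i)\dd v_i}{4\pi^2G}\le e^{o(g)} .
\end{equation}
It remains to estimate this integral.

\medskip\noindent\textbf{Phase 1: shorter and shorter orthogeodesics.}
The measure $\prod_{i\le k}\frac12e^{-v_i/2}\dd v_i$ on increasing sequences in $(v+\eta,K]$ has total mass
\[ \frac{\big(e^{-(v+\eta)/2}-e^{-K/2}\big)^k}{k!}=\frac{e^{-kv/2+o_*(g)}}{k!} . \]
Once normalized, it is the law of the order statistics of $k$ independent truncated exponential variables. As $K\to\infty$ and $\eta\to0$, their quantile function tends in $L^1$ to $u\mapsto v-2\log(1-u)$. By the Glivenko--Cantelli theorem, with probability $1-o(1)$ we have
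\[ \ell_i=2\pi G\,r_v(i/k)+o_*(g)\qquad\text{for all }i\le k . \]
We restrict to this event. By Stirling's formula, the first $k$ variables contribute to the logarithm of the integral at least
\begin{equation}\label{eq:phase1}
G\Big[\kappa\Big(1-\frac v2-\log\kappa\Big)+2\kappa\int_0^1\log r_v(\tau)\dd\tau\Big]+o_*(g).
\end{equation}

\medskip\noindent\textbf{Phase 2: shrinking the boundary.}
For $0<z<\frac12$ we have
\[ Z(z):=\int_{\mathbb R}e^{zu}\omega(u)\dd u=\frac{2\pi}{\sin2\pi z}\ge\frac1z, \]
and the probability density $e^{zu}\omega(u)/Z(z)$ has mean $-2\pi\cot2\pi z$. Write $r_*=r_v(1)$. For $k<i\le k+k'$, let
\[ \tau_i=\frac{i-k}{\kappa'G},\qquad M_i=\frac{\pi r_*}{\kappa'\sqrt{1-\tau_i}}, \]
and choose $z_i\in(0,\frac14)$ so that the mean equals $-M_i$. Sample the $v_i$ independently with these densities, conditioned on $[-K,K]$. For fixed $\eta$, the $z_i$ stay in a compact subset of $(0,\frac14)$. So the conditioning changes the means and the normalizing constants by amounts that tend to $0$ uniformly as $K\to\infty$.

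By the law of large numbers, with probability $1-o(1)$ we have $\ell_i=2\pi Gr_*\sqrt{1-\tau_i}+o_*(g)$ for all these $i$, and the density of $\prod\omega(v_i)\dd v_i$ with respect to the law of the sample has logarithm
\[ \sum_i\big(\log Z(z_i)+z_iM_i\big)+o_*(g)\ge\sum_i\big(1+\log M_i\big)+o_*(g). \]
Here we used $Z(z)\ge1/z$ and $zM-\log z\ge1+\log M$. Moreover,
\[ \frac{2\pi Gr_*\sqrt{1-\tau_i}}{4\pi^2G}\,M_i=\frac{r_*^2}{2\kappa'} . \]
So the last $k'$ variables contribute to the logarithm of the integral at least
\begin{equation}\label{eq:phase2}
G\,\kappa'\Big(1+\log\frac{r_*^2}{2\kappa'}\Big)+o_*(g).
\end{equation}

Finally, by concavity of the logarithm,
\[ \sum_{i=1}^{k+k'}\log\Big(a+\frac iG\Big)\le G(\kappa+\kappa')\log\Big(a+\frac{\kappa+\kappa'}2\Big)+o_*(g). \]
Inserting this, \eqref{eq:phase1} and \eqref{eq:phase2} in \eqref{eq:key} gives $\log\mu(\cA_g)\le-G\,I(a,r,v)+o_*(g)$. The left-hand side does not depend on $K$ or $\eta$, so the proposition follows.
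\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} N. Anantharaman and L. Monk, \emph{Friedman--Ramanujan functions in random hyperbolic geometry and application to spectral gaps II}, preprint, 2025.

\bibitem{BQ} D. Bakry and Z. Qian, \emph{Some new results on eigenvectors via dimension, diameter, and Ricci curvature}, Adv. Math. 155 (2000).

\bibitem{Ben} B. Benson, \emph{Sturm--Liouville estimates for the spectrum and Cheeger constant}, Int. Math. Res. Not. (2015).

\bibitem{Bol} B. Bollob\'as, \emph{The isoperimetric number of random regular graphs}, European J. Combin. 9 (1988).

\bibitem{BCP} T. Budzinski, N. Curien and B. Petri, \emph{The diameter of random Bely\u{\i} surfaces}, arXiv:1910.11809.

\bibitem{BCPmin} T. Budzinski, N. Curien and B. Petri, \emph{On the minimal diameter of closed hyperbolic surfaces}, Duke Math. J. 170 (2021).

\bibitem{BCPcheeger} T. Budzinski, N. Curien and B. Petri, \emph{On Cheeger constants of hyperbolic surfaces}, arXiv:2207.00469.

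\bibitem{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{HM} W. Hide and M. Magee, \emph{Near optimal spectral gaps for hyperbolic surfaces}, Ann. of Math. 198 (2023).

\bibitem{Hub} H. Huber, \emph{\"Uber den ersten Eigenwert des Laplace-Operators auf kompakten Riemannschen Fl\"achen}, Comment. Math. Helv. 49 (1974).

\bibitem{KM} A. V. Kostochka and L. S. Melnikov, \emph{On a lower bound for the isoperimetric number of cubic graphs}, in Probabilistic methods in discrete mathematics, VSP, 1993.

\bibitem{Kro} P. Kr\"oger, \emph{On the spectral gap for compact manifolds}, J. Differential Geom. 36 (1992).

\bibitem{MPvH} M. Magee, D. Puder and R. van Handel, \emph{Strong convergence of uniformly random permutation representations of surface groups}, preprint, 2025.

\bibitem{Mir07} M. Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. 167 (2007).

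\bibitem{Mir13} M. Mirzakhani, \emph{Growth of Weil--Petersson volumes and random hyperbolic surfaces of large genus}, J. Differential Geom. 94 (2013).

\bibitem{MP} M. Mirzakhani and B. Petri, \emph{Lengths of closed geodesics on random surfaces of large genus}, Comment. Math. Helv. 94 (2019).

\bibitem{MZ} M. Mirzakhani and P. Zograf, \emph{Towards large genus asymptotics of intersection numbers on moduli spaces of curves}, Geom. Funct. Anal. 25 (2015).

\bibitem{SSS} P. Saad, S. Shenker and D. Stanford, \emph{JT gravity as a matrix integral}, arXiv:1903.11115.

\bibitem{SWcheeger} Y. Shen and Y. Wu, \emph{The Cheeger constants of random Belyi surfaces}, arXiv:2204.09853.

\bibitem{SWgap} Y. Shen and Y. Wu, \emph{Nearly optimal spectral gaps for random Belyi surfaces}, arXiv:2511.02517.

\bibitem{Wang} Q. Wang, Z. Li, B. Qiu, S. Wang, Y. Zhong, K. Chen and R. Xia, \emph{Uniform large-genus asymptotics of Weil--Petersson volumes}, arXiv:2610.35492.

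\bibitem{WX} Y. Wu and Y. Xue, \emph{Prime geodesic theorem and closed geodesics for large genus}, arXiv:2209.10415.

\end{thebibliography}

\end{document}
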